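\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\mpay}{\mathsf{mp}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\Pun}{\mathsf{Pun}}
\newcommand{\AttrE}{\mathsf{Attr}_{\mathrm E}}
\newcommand{\AttrA}{\mathsf{Attr}_{\mathrm A}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LEX}{\mathsf{Lex}(\mathsf{LTL},\mathsf{mp})}
\newcommand{\TWO}{\textnormal{2\textsc{ExpTime}}}
\newcommand{\HQ}{\mathrm{H10}(\Q)}

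\title{Exact Nash Equilibria for Games with Ranked\\ Qualitative and Quantitative Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study concurrent games in which each player ranks several objectives lexicographically. An objective is a goal in Linear Temporal Logic, a mean-payoff reward, or a mean-payoff cost. For one goal followed by one reward, Gutierrez et al.\ showed that the existence of a finite-state \emph{strict} $\epsilon$ Nash equilibrium is \TWO-complete. They left open ordinary Nash equilibria and infinite-state strategies. We settle both questions. The problem is \TWO-complete for ordinary, strict and $\epsilon$ equilibria, for finite-state and for arbitrary strategies, and for any number of objectives in any order, provided that no player has both a reward and a cost. Without this proviso it is undecidable for arbitrary strategies, and at least as hard as Hilbert's tenth problem over the rationals for finite-state strategies.
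\end{abstract}

\section{Introduction}

The components of a multi-agent system often have interests of their own. To predict what such a system will do, one can model it as a game on a finite graph and ask which executions arise in a Nash equilibrium. The difficulty of this question depends on how preferences are expressed. Formulae of Linear Temporal Logic (LTL) say which tasks an agent wants done, and mean payoffs say how well they are done. Many agents care about both. A delivery robot, for instance, may rank safety first, then throughput, then regular maintenance, and then the time it spends near a charger.

Gutierrez, Murano, Perelli, Rubin, Steeples and Wooldridge~\cite{G} studied $\LEX$ games, in which each agent has one LTL goal and breaks ties by one mean payoff. They proved that the existence of a finite-state strict $\epsilon$ Nash equilibrium is \TWO-complete. Their method uses both qualifications. Strictness supplies the slack needed to punish a deviator with a nearly optimal strategy, and finite-state strategies make the execution ultimately periodic. They ask what happens for ordinary Nash equilibria, for infinite-state strategies, for richer preferences, and when payoffs must lie in given intervals.

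\paragraph{Contributions}
We answer these four questions. We allow lists of any length, made of LTL goals, mean-payoff rewards and mean-payoff costs in any order. We also consider a wider class of \emph{monotone} preferences, which includes the Pareto order. The equilibrium may be required to satisfy an LTL formula and linear constraints on its mean payoffs. Theorems~\ref{thm:main} and~\ref{thm:mixed} give the following classification.

\begin{center}
\begin{tabular}{lll}
\hline
Preferences & Arbitrary strategies & Finite-state strategies\\
\hline
One goal, then one reward & \TWO-complete & \TWO-complete\\
Lists not mixing rewards and costs & \TWO-complete & \TWO-complete\\
Monotone & \TWO-complete & $\HQ$-hard\\
Unrestricted lists & undecidable & $\HQ$-hard\\
\hline
\end{tabular}
\end{center}

The upper bounds hold for ordinary, strict and $\epsilon$ equilibria. The result of~\cite{G} is the strict case of the top right entry. Here $\HQ$ is the problem of deciding whether an integer polynomial has a rational zero. Two recent preprints show that it is undecidable~\cite{OAI,BB}. None of our proofs depends on them.

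The paper is organised as follows.
\begin{itemize}
\item Section~\ref{sec:games} defines the games and the decision problems.
\item Section~\ref{sec:main} proves \TWO-completeness.
\item Section~\ref{sec:mixed} shows that its hypotheses cannot be dropped.
\item Sections~\ref{sec:related} and~\ref{sec:conc} discuss earlier work and remaining questions.
\end{itemize}

\section{Game Structures}\label{sec:games}

Arenas and strategies are those of~\cite{G}, and LTL has its usual semantics. For vectors, $x\ge y$ and $x\gg y$ mean that $\ge$, respectively $>$, holds in every coordinate. We write $\one$ for the all-ones vector.

\paragraph{Arenas and Values}
An \emph{arena} $\langle\Ag,\Act,\St,\iota,\tau\rangle$ has finite sets of agents, actions and states, an initial state $\iota$, and a transition function $\tau:\St\times\Act^{\Ag}\to\St$. Elements of $\Act^{\Ag}$ are \emph{decisions}. A \emph{path} is a sequence $s_0\delta_0s_1\delta_1\cdots$ with $s_{i+1}=\tau(s_i,\delta_i)$. It is an \emph{execution} if $s_0=\iota$.

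A \emph{game} adds a labelling of states by atomic propositions, LTL formulae $\gamma_1,\dots,\gamma_m$, weight functions $\kappa_1,\dots,\kappa_k:\St\to\Z$, and a preference for each agent. Numbers are written in binary. The \emph{value} of an execution $\pi$ is the pair $(b,z)\in\{0,1\}^m\times\R^k$, where $b_i=1$ iff $\pi\models\gamma_i$, and $z=\mpay(\pi)$ is given by
\[
\mpay_j(\pi)=\liminf_{t\to\infty}\frac1t\sum_{i<t}\kappa_j(s_i).
\]

\paragraph{Strategies and Equilibria}
A \emph{strategy} maps finite sequences of decisions to actions. It is \emph{finite-state} if a finite automaton with output computes it. A profile of strategies, one per agent, determines an execution, its \emph{outcome}. A \emph{deviation} of agent $a$ replaces the strategy of $a$ so that the outcome changes. The preference of $a$ says which deviations are \emph{profitable}. An \emph{equilibrium} is a profile with no profitable deviation. Deviations may use infinite memory even when the profile is finite-state.

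\paragraph{Lexicographic Preferences}
A \emph{lexicographic} agent has a list of objectives. Each is a \emph{goal} $\gamma_i$ with score $b_i$, a \emph{reward} $\kappa_j$ with score $z_j$, or a \emph{cost} $\kappa_j$ with score $-z_j$. Let $\pay_a(\pi)$ be the vector of scores. The agent also has a rational tolerance vector $\epsilon_a\ge0$, which is zero at the goals. A deviation from outcome $\pi$ to outcome $\pi'$ is profitable if
\[
\pay_a(\pi')>_{\lex}\pay_a(\pi)+\epsilon_a .
\]
This defines $\epsilon$ Nash equilibria, and ordinary Nash equilibria when all $\epsilon_a=0$. The \emph{strict} variants use $\ge_{\lex}$ instead. In a $\LEX$ game, every list is one goal followed by one reward.

The score of the cost $\kappa$ is the limit \emph{superior} of the averages of $-\kappa$. So the cost $\kappa$ differs from the reward $-\kappa$, as noted in~\cite{G}. A list is \emph{unmixed} if it does not contain both a reward and a cost.

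\begin{remark}
The definition of strictness in~\cite{G} also counts changes of strategy that leave the outcome unchanged. For $\epsilon>0$ this makes no difference. For $\epsilon=0$ and $|\Act|\ge2$ it would exclude every profile, so we do not count them.
\end{remark}

\paragraph{Monotone Preferences}
More generally, a formula may specify when a deviation from value $(b,z)$ to value $(b',z')$ is profitable. The agent is a \emph{maximiser} if this formula is built with $\wedge$ and $\vee$ from literals over $b,b'$ and from atoms $z'_j>\ell(z)$ and $z'_j\ge\ell(z)$, where $\ell$ ranges over rational affine functions. It is a \emph{minimiser} if the atoms use $<$ and $\le$ instead. A game is \emph{monotone} if each agent is a maximiser or a minimiser. Both kinds may occur in the same game. An agent with an unmixed list is of one of these kinds, for every variant of equilibrium above.

\paragraph{Decision Problems}
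A \emph{constraint} $\Psi$ is a Boolean combination of the bits $b_i$ and of rational linear inequalities in $z$. It can express an LTL specification, taken as one of the $\gamma_i$, together with intervals for the mean payoffs.
\begin{itemize}
\item \emph{NE-existence.} Given a game and $\Psi$, is there an equilibrium whose outcome satisfies $\Psi$?
\item \emph{FNE-existence.} Given a game and $\Psi$, is there a finite-state equilibrium whose outcome satisfies $\Psi$?
\end{itemize}

\begin{example}
Agent 1 either moves to a sink of weight $0$ or enters a region with two states, $s$ of weight $0$ and $t$ of weight $1$. There an indifferent agent 2 chooses every next state. Agent 1 has the goal $\mathsf{FG}\,s$, followed by the weight as a reward. To deter entry, agent 2 must visit $t$ infinitely often but with lower frequency $0$. So the sink is the outcome of a Nash equilibrium, and of a finite-state strict $\epsilon$ Nash equilibrium for every $\epsilon>0$. It is not the outcome of any finite-state Nash equilibrium. Thus exact finite-state punishment needs an analysis of its own.
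\end{example}

\section{NE-Existence and FNE-Existence are \TWO-complete}\label{sec:main}

\begin{theorem}\label{thm:main}
The following problems are \TWO-complete:
\begin{enumerate}
\item NE-existence for monotone games;
\item FNE-existence for monotone games in which every maximiser is lexicographic.
\end{enumerate}
In particular, both problems are in \TWO{} for games with unmixed lists, for ordinary, strict, $\epsilon$ and strict $\epsilon$ equilibria. Hardness holds already for ordinary Nash equilibria of $\LEX$ games.
\end{theorem}

The proof has four steps, following the plan of~\cite{UW,G}. Most of the new work is in the second.

\paragraph{One priority function.}
Section~\ref{sec:prio} makes the truth values of all goals a function of the largest priority seen infinitely often.

\paragraph{Zero-sum games.}
Sections~\ref{sec:arb} and~\ref{sec:fin} solve the games in which a deviator is punished, first with arbitrary strategies and then with finite-state ones. Using tools from Section~\ref{sec:tools}, they also show that the winner depends on the thresholds only through the signs of boundedly many affine forms.

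\paragraph{From equilibria to paths.}
Section~\ref{sec:char} shows that the equilibrium outcomes of a given value are the paths of that value in a subgraph of the arena.

\paragraph{Path finding.}
Section~\ref{sec:path} finds such paths and shows that only doubly exponentially many values need to be tried.

\medskip
Below, \emph{exponential} means at most $2^{P}$ and \emph{doubly exponential} means at most $2^{2^{P}}$, for a polynomial $P$ in the input size. A doubly exponential number raised to an exponential power is doubly exponential. A rational vector is \emph{short} if its bit-size is exponential.

\subsection{Replacing LTL Goals by One Priority Function}\label{sec:prio}

We use the latest appearance record~\cite{GH}.

\begin{lemma}\label{lem:lar}
Let $F$ map the subsets of a finite alphabet $\Sigma$ to a finite ordered set. There is a deterministic automaton with at most $|\Sigma|\cdot|\Sigma|!$ states, whose priorities are lexicographically ordered pairs, with the following property. If $I$ is the set of letters that occur infinitely often in a word, then the largest priority seen infinitely often on that word is $(|I|,F(I))$.
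\end{lemma}
\begin{proof}
Keep a list of the letters, and move each letter read to the front. If it was found at position $h$, the priority is $(h,F(I'))$, where $I'$ consists of the first $h$ letters. Eventually $I$ fills the first $|I|$ positions, and position $|I|$ is hit infinitely often.
\end{proof}

Each $\gamma_i$ has a deterministic parity automaton with doubly exponentially many states and exponentially many priorities, constructible in doubly exponential time~\cite{Pit}. Run these automata in parallel with the arena. Apply Lemma~\ref{lem:lar} to the exponentially many tuples of their priorities, with $F$ returning the vector of truth values. Strategies read decisions, so they are unaffected by this product.

We may therefore assume that the arena has doubly exponentially many states and a priority function $\rho:\St\to\{1,\dots,d\}$ with $d$ exponential. Writing $\rho(\pi)$ for the largest priority seen infinitely often, the value of $\pi$ is $(\beta(\rho(\pi)),\mpay(\pi))$ for a known map $\beta$. This expression defines a value for every path, and it does not depend on finite prefixes.

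\subsection{Cycles and Sign Conditions}\label{sec:tools}

For $x,x'\in\R^k$ write $x\equiv_M x'$ if $f(x)$ and $f(x')$ have the same sign for every integer affine form $f$ whose coefficients, including the constant, have absolute values summing to at most $M$. We use three facts.
\begin{itemize}
\item[(E1)] Each class is a relatively open rational polyhedron. Rational points are dense in it, and one of them has bit-size polynomial in $k$ and $\log M$~\cite[Chapter~10]{Sch}.
\item[(E2)] Equivalent tuples remain equivalent if the same coordinates are selected or repeated in both.
\item[(E3)] Let $v\in\{-1,0,1\}^k$. The class of $x+\eta v$ is the same for all small $\eta>0$, and depends only on $v$ and the class of $x$. If $x$ is rational with common denominator $\Delta$, then $\eta=1/(2M\Delta)$ is small enough.
\end{itemize}
For (E3), the sign of $f(x+\eta v)$ is that of $f(x)$ if $f(x)\ne0$, and is otherwise determined by $v$. In the rational case, $f(x)\neq0$ implies $|f(x)|\ge1/\Delta$.

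\begin{lemma}\label{lem:sign}
(a) For a real matrix $U$, the set of sign patterns of the vectors $(y,Uy)$ depends only on the signs of the minors of $U$. If $U$ is rational, each pattern is attained by a rational $y$.
(b) Every minor of a matrix $U^0-\theta t^{\top}$ is an affine function of the column vector $\theta$.
\end{lemma}
\begin{proof}
(a) The vectors $(y,Uy)$ form the kernel of $[U\mid -I]$. Every kernel vector is a sum, without cancellation, of kernel vectors of minimal support. Cramer's rule gives the signs of these from the signs of the minors. The last claim holds because a solvable rational system of linear equations and strict inequalities has a rational solution.
(b) Expand by columns. Terms with two columns proportional to $\theta$ vanish.
\end{proof}

Consider a finite graph with priorities and weight vectors $w$ on its vertices. For a finite path $h$, let $|h|$ be its number of edges and $w(h)$ the sum of the weights of their sources. Its \emph{average} is $w(h)/|h|$. The \emph{cycle matrix} has one column $w(C)$ for each simple cycle $C$.

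A \emph{strongly connected set} is a non-empty set $S$ of edges forming a strongly connected graph. Let $\rho(S)$ be its largest priority, and $P(S)$ the convex hull of the averages of its simple cycles. Let $\Lambda(S)$ be the set of mean-payoff vectors of the paths that use exactly the edges of $S$ infinitely often. We need the following fact.
\begin{itemize}
\item[$(*)$] Up to positive scaling, the edge counts of the closed walks with edge set exactly $S$ are the combinations of \emph{all} simple cycles of $S$ with positive rational coefficients.
\end{itemize}
One direction is Euler's theorem. For the other, subtract a small multiple of the sum of all simple cycles and decompose the remaining circulation. The next lemma is known~\cite{ADMW,CDEHR}.

\begin{lemma}\label{lem:paths}
A vector $z$ is in $\Lambda(S)$ iff for each $j$ there is $x\in P(S)$ with $x\ge z$ and $x_j=z_j$. Equivalently, $\Lambda(S)$ consists of the coordinatewise minima of finite non-empty subsets of $P(S)$.
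\end{lemma}
\begin{proof}
Decomposing prefixes into simple cycles shows that every accumulation point of the prefix averages lies in $P(S)$. An accumulation point that attains the $j$th lower limit is a suitable $x$.

Conversely, let $x^0,\dots,x^{r-1}\in P(S)$. By $(*)$ there are closed walks $Z_t$ through a fixed vertex, with edge set $S$ and average within $1/t$ of $x^{t\bmod r}$. Follow $Z_1^{n_1}Z_2^{n_2}\cdots$, where $n_t\ge t\,(|Z_{t+1}|+\sum_{i<t}n_i|Z_i|)$. The prefix averages approach the convex hull of the $x^i$ and accumulate at each $x^i$. So the mean payoff is their coordinatewise minimum.
\end{proof}

Our zero-sum games are turn-based, between Eve and Adam. Eve wins an \emph{energy parity game} if, for some constant $B$, she can ensure that $\rho(\pi)$ is even and that every prefix $h$ has $w(h)\ge-B\one$. The coordinates of $w$ are then called \emph{counters}.

\begin{theorem}[\cite{CRR,CJLS}]\label{thm:energy}
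Consider an energy parity game with $n$ vertices, $d$ priorities, $\nu$ counters and integer weights bounded by $W\geq1$. If Eve wins from a vertex, she has a finite-state winning strategy. Otherwise Adam has a positional strategy that wins for every $B$. The winner is computable in time $(nW)^{O((\nu+d)^3\log(\nu+d))}$.
\end{theorem}

\begin{lemma}\label{lem:energy}
With rational weights, the winner at each vertex of an energy parity game depends on the weights only through the signs of the minors of the cycle matrix.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:energy}, Eve wins iff every positional strategy of Adam leaves a reachable closed walk with even largest priority and weight $\ge0$. By $(*)$, a closed walk with edge set $S$ and weight $\ge0$ exists iff $Uy\ge0$ for some $y\gg0$, where $U$ is the cycle matrix of $S$. Apply Lemma~\ref{lem:sign}(a).
\end{proof}

\subsection{Zero-Sum Games with Arbitrary Strategies}\label{sec:arb}

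In this subsection and the next, $T$ is a turn-based arena with $n$ vertices, $d$ priorities, and weights $w$ in $\Z^k$ bounded by $W\ge1$. Here $n$ is doubly exponential, $d$ and $W$ are exponential, and $k\ge1$ is polynomial. Attractors for Eve and Adam are written $\AttrE$ and $\AttrA$. The complement of a player's attractor is a subarena that this player cannot leave. The objectives in this subsection are prefix-independent and Borel, hence determined~\cite{Mar}.

Fix a relation $\rhd_j\in\{>,\ge\}$ for each coordinate $j$, and a family $\mathcal J_p$ of subsets of $\{1,\dots,k\}$ for each priority $p$. For $c,q\in\R^k$ define objectives for Eve:
\begin{align*}
O(c)&=\{\pi:\text{some }J\in\mathcal J_{\rho(\pi)}\text{ has }\mpay_j(\pi)\rhd_jc_j\text{ for all }j\in J\},\\
\MP(q)&=\{\pi:\mpay(\pi)\gg q\},\qquad O(c,q)=O(c)\cap\MP(q).
\end{align*}

\begin{proposition}\label{prop:arb}
For a computable doubly exponential $M$, Eve's winning region for $O(c)$ depends only on the $\equiv_M$-class of $c$. For short $c$ it is computable in doubly exponential time.
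\end{proposition}

One cannot simply replace the strict inequalities by a fixed margin. Suppose that in each turn Eve picks weight $(1,0)$ or $(0,1)$, and Adam picks priority $1$ or $2$. Eve needs $\mpay_2\ge\frac12$ if $\rho(\pi)=2$, and $\mpay_1>\frac12$ otherwise. She wins by picking $(1,0)$ with frequency $\frac12+\frac1{t+2}$ once priority $2$ has appeared $t$ times. She loses if $>\frac12$ is replaced by $\ge\frac12+\eta$, for any $\eta>0$. Our recursion therefore chooses new margins at each priority.

\begin{lemma}\label{lem:unif}
Let $X\subseteq\MP(r)$ be prefix-independent, and let Eve win $X$ from every vertex. There are $r'\gg r$ and $B$ such that, from every vertex, she has a strategy winning $X$ under which every prefix $h$ satisfies $w(h)\ge|h|r'-B\one$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of vertices that have such a strategy for some $r'$ and $B$. One pair $r',B$ serves for all of $Z$, and $Z=\AttrE(Z)$. Suppose that some vertex lies outside $Z$, and fix a winning strategy from it. Consider the finite paths that are consistent with this strategy and avoid $Z$. There are one such path $h$ and an integer $t$ such that all proper extensions of $h$ among them have average at least $r+\one/t$. Otherwise, successive extensions for $t=1,2,\dots$ would give a consistent play with $\mpay_j\le r_j$ for some $j$.

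From the last vertex of $h$, let Eve continue as if $h$ had been played, and switch to her strategy for $Z$ if Adam enters $Z$. This shows that the vertex is in $Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:mp}
Let $M_0=k!\,(n(W+1))^k$. In each subarena, Eve's winning region for $\MP(r)$ depends only on the $\equiv_{M_0}$-class of $r$. For short $r$ it is computable in doubly exponential time.
\end{lemma}
\begin{proof}
For rational $r'$, let $E(r')$ be her winning region in the energy game with weights $w-r'$ and all priorities even. It grows as $r'$ decreases. By Lemmas~\ref{lem:sign}(b) and~\ref{lem:energy}, it depends only on the class of $r'$. By Lemma~\ref{lem:unif}, applied to her winning region for $\MP(r)$, that region is the union of the $E(r')$ with $r'\gg r$.

Let $\Gamma$ be the class of $r+\eta\one$ for small $\eta>0$. By (E1), $\Gamma$ contains rational points $r'\gg r$ arbitrarily close to $r$. So the union equals $E(r')$ for any rational $r'\in\Gamma$. Now use (E3) and Theorem~\ref{thm:energy}.
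\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arb}]
We show, by induction on the number of vertices of a subarena, that Eve's winning region for $O(c,q)$ depends only on the $\equiv_{M_0}$-class of $(c,q)$. Call the subarena $T$, assume it is non-empty, and let $p$ be its largest priority. We write $\AttrE(p)$ and $\AttrA(p)$ for the attractors to the vertices of priority $p$.

\emph{Cores.} For $r\in\R^k$, start with $D=T$ and repeat the following, with attractors taken in $D$. Let $Y$ be the union of Adam's winning region against $\MP(r)$ in $D$ and his winning region against $O(c,r)$ in $D\setminus\AttrE(p)$. If $Y$ is empty, stop. Otherwise remove $\AttrA(Y)$ from $D$. The final set $D=\Core(r)$ has two properties.
\begin{itemize}
\item[(C1)] Adam cannot leave $D$. Eve wins $\MP(r)$ everywhere in $D$, and she wins $O(c,r)$ everywhere in the subarena $D\setminus\AttrE(p)$.
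\item[(C2)] In $T$, Adam wins against $O(c,r)$ from every vertex outside $D$.
\end{itemize}
Property (C1) follows from the stopping condition. Property (C2) holds by induction on the removals, since Eve can leave the current $D$ only to vertices removed earlier. By Lemma~\ref{lem:mp} and the induction hypothesis, $\Core(r)$ depends only on the class of $(c,r)$.

\emph{Margins.} For $J\in\mathcal J_p$, define $r^J(\eta,\eta')$ by
\[
r^J_j(\eta,\eta')=\begin{cases}
c_j-\eta'&\text{if $j\in J$, $\rhd_j$ is $\ge$, and $c_j>q_j$,}\\
\max(c_j,q_j)+\eta&\text{for the other $j\in J$,}\\
q_j+\eta&\text{if $j\notin J$.}
\end{cases}
\]
Let $\eta>0$ be small, and let $\eta'>0$ be small in terms of $\eta$. By (E2) and two uses of (E3), the class of $(c,r^J(\eta,\eta'))$ is then constant and is determined by the class of $(c,q)$. So the same holds for $D_J=\Core(r^J(\eta,\eta'))$. Let $X_0$ be Eve's winning region for $O(c,q)$ in $T\setminus\AttrA(p)$, and put $X=X_0\cup\bigcup_{J\in\mathcal J_p}D_J$.

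\emph{Claim 1: Eve wins $O(c,q)$ in $T$ from $X$.} This is clear for $X_0$. For $D=D_J$, fix a small $\eta$ and small $\eta'_t\downarrow0$, such that $r_t=r^J(\eta,\eta'_t)$ satisfies $r_t\ge q$ and $\Core(r_t)=D$. The limit $r_\infty$ satisfies $r_\infty\gg q$, and $r_{\infty,j}\rhd_jc_j$ for $j\in J$. Eve plays in rounds, using the strategies that Lemma~\ref{lem:unif} provides for (C1). In round $t$ she
\begin{enumerate}
\item follows her strategy for $\MP(r_t)$ for $L_t\ge1$ steps;
\item follows her strategy for $O(c,r_t)$ as long as the play is in $D\setminus\AttrE(p)$;
\item forces a visit to priority $p$, within $n$ steps.
\end{enumerate}
If a round never ends, the play is in $O(c,r_t)\subseteq O(c,q)$. Otherwise $\rho(\pi)=p$. There are constants $B_t\ge0$, independent of the $L_t$, such that every initial part $h$ of round $t$ has $w(h)\ge|h|r_t-B_t\one$. Choose $L_t\ge t(B_1+\dots+B_{t+1})$. During round $t+1$, the accumulated constants are at most $1/t$ of the elapsed time. Since $r_t\to r_\infty$, we get $\mpay(\pi)\ge r_\infty$, and the play is in $O(c,q)$.

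\emph{Claim 2: if $X$ is empty, Adam wins everywhere.} For each $J\in\mathcal J_p$ and each large integer $i$, pick $\eta'>0$ with $\Core(r^J(1/i,\eta'))=\emptyset$. Let $R$ be the countable set of these vectors. By (C2), Adam wins against $O(c,r)$ everywhere, for each $r\in R$. Also, every play in $O(c,q)$ with $\rho(\pi)=p$ has $\mpay(\pi)\gg r$ for some $r\in R$.

Adam carries out a sequence of tasks, with one move between consecutive tasks. The sequence contains Task 0 infinitely often, and Task $(r,t)$ for every $r\in R$ and integer $t\ge1$.
\begin{itemize}
\item \emph{Task 0.} While the play is outside $\AttrA(p)$, follow a strategy that wins against $O(c,q)$ in $T\setminus\AttrA(p)$. Then force a visit to priority $p$.
\item \emph{Task $(r,t)$.} Follow a strategy that wins against $O(c,r)$, until the average of the whole play so far is at most $r_j+1/t$ in some coordinate $j$.
\end{itemize}
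If Task 0 never ends, Adam wins. If Task $(r,t)$ never ends, the play is in $\MP(r)$ but not in $O(c,r)$, so it is not in $O(c)$. If all tasks end, then $\rho(\pi)=p$, and $\mpay(\pi)\gg r$ fails for every $r\in R$. So Adam wins in every case.

\emph{Conclusion.} If $X$ is empty, so is Eve's winning region. Otherwise that region is $\AttrE(X)$ together with her winning region in the smaller subarena $T\setminus\AttrE(X)$. This completes the induction. Since $O(c)=O(c,-(W+1)\one)$, we may take $M=M_0(W+1)$.

The induction is also an algorithm. If $(c,q)$ has common denominator $\Delta$, then (E3) allows $\eta=1/(2M_0\Delta)$ and $\eta'=1/(4M_0^2\Delta)$. Treat the repeated removal of $\AttrE(X)$ as a loop. Then one call makes $O(n^22^k)$ uses of Lemma~\ref{lem:mp} and $O(n^22^k)$ recursive calls, each with a smaller largest priority. So the depth is at most $d$, and there are $(n2^k)^{O(d)}$ calls. At each level the denominator grows by a factor $4M_0^2$ and the largest absolute value of a threshold by at most $1$. Hence all thresholds are short.
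\end{proof}

\subsection{Zero-Sum Games with Finite-State Strategies}\label{sec:fin}

Let $c\in\Q^k$. A \emph{ranking} is a list $(f_1,\dots,f_r)$ of at most $k+1$ weight functions, each equal to some $\pm(w_j-c_j)$ or to the constant $-1$. A cycle $C$ \emph{satisfies} it if $(f_1(C),\dots,f_r(C))\ge_{\lex}0$. A \emph{clause} is a conjunction of at most $k$ rankings. Fix a set $\mathcal K_p$ of at most $2^k$ clauses for each priority $p$, with $c$ as a parameter.

A finite-state strategy of Eve and an initial vertex give a finite graph $H$ of reachable pairs of a vertex and a memory state. Its infinite paths from the initial pair are the plays consistent with the strategy. The strategy is \emph{sound} if, for every strongly connected set $S$ of $H$, some clause in $\mathcal K_{\rho(S)}$ is satisfied by all simple cycles of $S$.

\begin{proposition}\label{prop:fin}
For a computable doubly exponential $M$, the set of vertices from which Eve has a sound finite-state strategy depends only on the $\equiv_M$-class of $c\in\Q^k$. For short $c$ it is computable in doubly exponential time.
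\end{proposition}
\begin{proof}
For each integer $N\ge1$ we build an energy parity game $T_N$. Each pair $(p,K)$ with $K\in\mathcal K_p$ has its own counters. Each ranking $(f_1,\dots,f_r)$ of $K$ contributes $r$ of them, whose weights on the vertices of $T$ are
\[
N^{i-1}f_1+N^{i-2}f_2+\dots+f_i\qquad(1\le i\le r).
\]
Just before the play enters a vertex $v$ of $T$, it passes through a new vertex $\hat v$ of Eve, of weight zero. There she may take any number of \emph{refill} loops. There is one loop for each pair $(p,K)$, and it adds $1$ to the counters of that pair.

Besides keeping the counters bounded below, Eve must ensure two things. Vertices of $T$ must be visited infinitely often. And if $p$ is the largest priority seen infinitely often on them, some pair $(p,K)$ must be refilled only finitely often. This requirement depends only on which priorities and refills occur infinitely often. Lemma~\ref{lem:lar} turns it into a parity condition. The resulting game $T_N$ has a doubly exponential number $n'$ of vertices, exponentially many priorities, and an exponential number $\nu$ of counters. Only its weights depend on $N$ and $c$.

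\emph{If Eve has a sound strategy, she wins $T_N$ for all large $N$.} A \emph{$p$-component} is a maximal strongly connected set $S$ of $H$ with $\rho(S)=p$. For fixed $p$ these are vertex-disjoint. Choose for each a clause $K(S)\in\mathcal K_p$ that its simple cycles satisfy. Since $H$ is finite, for large $N$ all these cycles have non-negative weight in the counters of $(p,K(S))$. So on paths inside $S$ these counters fall by a bounded amount.

For each pair $(p,K)$, cut the play into blocks. A block is either a maximal stretch inside a $p$-component $S$ with $K(S)=K$, or a single vertex outside all such components. For some constant $B$, no initial part of a block lowers a counter of $(p,K)$ by more than $B$. Eve follows her sound strategy and refills $(p,K)$ exactly $B$ times before each block. Then no counter becomes negative. If $\rho(\pi)=p$, the play eventually stays in one $p$-component $S$, and $(p,K(S))$ is never refilled again.

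\emph{If Eve wins some $T_N$, she has a sound strategy.} By Theorem~\ref{thm:energy} she wins with finite memory. She takes finitely many refills between visits to $T$, so erasing them gives a finite-state strategy in $T$. Each edge of its graph $H$ determines the refills that were erased there.

Let $S$ be a strongly connected set of $H$, and let $p=\rho(S)$. A play that uses exactly the edges of $S$ infinitely often is winning. So some pair $(p,K)$ is refilled on no edge of $S$. Let $C$ be a simple cycle of $S$. A play that ends in $C^\omega$ is also winning, so $C$ has non-negative weight in every counter of $(p,K)$. If $f_i$ is the first entry of a ranking of $K$ with $f_i(C)\ne0$, then the $i$th counter of that ranking has weight $f_i(C)$ on $C$. Hence $f_i(C)>0$, and $C$ satisfies $K$.

\emph{Dependence on $c$.} We have shown that a sound strategy exists iff Eve wins $T_N$ for all large $N$. The cycle matrix of $T_N$ has the form $U^0(N)-\theta(N,c)\,t^{\top}$, where $t$ counts the vertices of $T$ on each cycle and $\theta$ is linear in $c$. By Lemma~\ref{lem:sign}(b), each minor is a polynomial $\sum_iN^ig_i(c)$ with integer affine forms $g_i$. The absolute values of all its coefficients sum to at most
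\[
M=\nu!\,\bigl(n'(k+1)(W+1)\bigr)^{\nu}.
\]
For large $N$, the minor has the sign of its leading non-zero coefficient $g_i(c)$, or is zero if there is none. This depends only on the $\equiv_M$-class of $c$. By Lemma~\ref{lem:energy}, so does the winner.

If $c$ has common denominator $\Delta$, Cauchy's bound on roots shows that all these signs are constant for $N>1+\Delta M\max(1,\|c\|_\infty)$. For short $c$, we take the least such $N$, scale the weights by $\Delta$, and solve $T_N$ by Theorem~\ref{thm:energy}. The weights are doubly exponential, and hence so is the time.
\end{proof}

\subsection{From Equilibria to Paths}\label{sec:char}

Fix a value $(b,z)$. Strategies of the agents other than $a$ \emph{punish} $a$ from a state $s$ if no path from $s$ consistent with them has a value that $a$ finds profitable over $(b,z)$. Let $\Pun_a(b,z)$ be the set of states from which such strategies exist. Let $\Pun^{\mathrm f}_a(b,z)$ be the set from which finite-state ones exist.

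\begin{proposition}\label{prop:pun}
Consider a monotone game. For a computable doubly exponential $M$, the set $\Pun_a(b,z)$ depends on $z$ only through its $\equiv_M$-class. For short $z$ it is computable in doubly exponential time. The same holds for $\Pun^{\mathrm f}_a(b,z)$ and rational $z$, if $a$ is a minimiser or a lexicographic maximiser.
\end{proposition}
\begin{proof}
Form the turn-based arena in which, at state $s$, the coalition $\Ag\setminus\{a\}$ chooses its actions first and $a$ answers. Both vertices of this exchange carry the priority and weights of $s$, so values are preserved. The coalition moves first because its strategies are deterministic and must work against every answer. Strategies of the coalition translate in both directions, and finite memory is preserved: the states can be computed from the decisions, and conversely we fix for each edge one action of $a$ that produces it.

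Give each atom of the formula of $a$ its own coordinate $j$, copying weight functions as needed, and let $c_j$ be its threshold $\ell(z)$. For a maximiser, substitute $b$ and $b'=\beta(p)$ and pass to disjunctive normal form. This gives families $\mathcal J_p$ such that the profitable plays form $O(c)$. For a minimiser, do the same with the negated formula, so that the unprofitable plays form $O(c)$. Proposition~\ref{prop:arb} now applies, with Eve playing for $a$ in the first case and for the coalition in the second. Substituting the functions $\ell$ for $c$ multiplies $M$ by an exponential factor.

For finite-state punishment, Eve is the coalition. Let $Z_p$ be the set of vectors $x$ such that $(\beta(p),x)$ is unprofitable. A finite-state strategy punishes $a$ iff $\Lambda(S)\subseteq Z_{\rho(S)}$ for every strongly connected set $S$ of its graph. We express this as soundness, and Proposition~\ref{prop:fin} then finishes the proof.

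Let $a$ be a lexicographic maximiser. Number its rewards in the order of its list, and let $c_j$ be the score of the $j$th reward at $z$ plus its tolerance. Let $r$ be the number of rewards before the first goal of the list on which $\beta(p)$ and $b$ differ. If there is no such goal, let $r$ count all the rewards. Then $Z_p$ is defined by
\[
(c_1-x_1,\dots,c_r-x_r)\ge_{\lex}0\qquad\text{or by}\qquad(c_1-x_1,\dots,c_r-x_r)>_{\lex}0 ,
\]
and the choice does not depend on $z$. So $Z_p$ is convex and downward closed. By Lemma~\ref{lem:paths}, it contains $\Lambda(S)$ iff it contains $P(S)$, that is, iff it contains the average of every simple cycle of $S$. This is a single ranking: $(c_1-w_1,\dots,c_r-w_r)$, followed by $-1$ in the second case.

Let $a$ be a minimiser. Then $Z_p$ is the union, over $J\in\mathcal J_p$, of the upward closed sets $\{x:x_j\rhd_jc_j\text{ for }j\in J\}$. By Lemma~\ref{lem:paths}, the coordinatewise minimum of the simple cycle averages of $S$ is the least element of $\Lambda(S)$. So $\Lambda(S)\subseteq Z_p$ iff one of these sets contains all those averages. Thus each $J$ gives a clause. For $j\in J$, the clause contains the ranking $(w_j-c_j)$ if $\rhd_j$ is $\ge$, and $(w_j-c_j,-1)$ otherwise.
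\end{proof}

Call $(s,\delta)$ \emph{secure} for $(b,z)$ if $\tau(s,\delta')\in\Pun_a(b,z)$ for every agent $a$ and every $\delta'$ that differs from $\delta$ exactly at $a$. Define \emph{f-secure} in the same way with $\Pun^{\mathrm f}_a$. The following adapts the characterisations in~\cite{UW,G}.

\begin{proposition}\label{prop:char}
Let $\pi=s_0\delta_0s_1\delta_1\cdots$ be an execution with value $(b,z)$.
\begin{enumerate}
\item It is the outcome of an equilibrium iff every $(s_i,\delta_i)$ is secure for $(b,z)$.
\item It is the outcome of a finite-state equilibrium iff it is ultimately periodic and every $(s_i,\delta_i)$ is f-secure for $(b,z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take an equilibrium with outcome $\pi$, and let $\delta'$ differ from $\delta_i$ exactly at $a$. Consider the strategies of the other agents after the history $\delta_0\cdots\delta_{i-1}\delta'$. Every path from $\tau(s_i,\delta')$ consistent with them is a suffix of the outcome of some deviation of $a$. Values do not depend on prefixes, so these strategies punish $a$. If the profile is finite-state, then so are they, and $\pi$ is ultimately periodic.

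Conversely, let the agents follow $\pi$ until some decision differs from it. If it differs at exactly one agent $a$, the others switch to strategies that punish $a$ from the state reached. In all other situations, agents play a fixed action. No deviation is profitable. In the second case the agents need only store a position in the lasso $\pi$, or a state of one of finitely many punishing automata.
\end{proof}

\subsection{Path Finding and the Algorithm}\label{sec:path}

\begin{lemma}\label{lem:find}
Fix a subgraph of the arena and a priority $p$. For a computable doubly exponential $M$, independent of the subgraph, the existence of a path $\pi$ from $\iota$ with $\rho(\pi)=p$ and $\mpay(\pi)=z$ depends only on the $\equiv_M$-class of $z$. For rational $z$ it is decidable in time polynomial in the sizes of the graph and of $z$. The same holds for ultimately periodic paths and rational $z$.
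\end{lemma}
\begin{proof}
Let $S$ range over the reachable strongly connected sets with $\rho(S)=p$. Let $U$ be the cycle matrix of $S$ for the weights $\kappa-z$. By Lemma~\ref{lem:paths}, $z\in\Lambda(S)$ iff for each $j$ some non-zero $y\ge0$ has $Uy\ge0$ and $(Uy)_j=0$. By $(*)$, a closed walk with edge set $S$ and rational average $z$ exists iff $Uy=0$ for some $y\gg0$. By Lemma~\ref{lem:sign}, both conditions depend only on the class of $z$, with $M$ as in Lemma~\ref{lem:mp}.

For the algorithm, keep the reachable vertices of priority at most $p$. For arbitrary paths it suffices to examine the strongly connected components that contain priority $p$. Each test $z\in\Lambda(S)$ consists of $k$ linear programs over the circulations of $S$.

For ultimately periodic paths we use the method of~\cite{KS}. Repeatedly delete an edge that is used by no non-negative circulation of $(\kappa-z)$-weight zero within a single strongly connected component. No edge of a closed walk of average $z$ is ever deleted. At the end, each component that has an edge carries such a circulation that is positive on all its edges, and hence a closed walk of average $z$ through all of them. Accept iff one of these components contains priority $p$.
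\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G[b,z]$ be the graph on $\St$ with an edge from $s$ to $\tau(s,\delta)$ for each secure pair $(s,\delta)$. Call $(p,z)$ \emph{feasible} if $(\beta(p),z)$ satisfies $\Psi$ and $G[\beta(p),z]$ has a path $\pi$ from $\iota$ with $\rho(\pi)=p$ and $\mpay(\pi)=z$. For FNE-existence, use f-secure pairs and ultimately periodic paths; then $z$ is rational. By Proposition~\ref{prop:char}, the instance is positive iff some pair is feasible.

By Proposition~\ref{prop:pun} and Lemma~\ref{lem:find}, there is a computable doubly exponential $M$ such that $p$ and the $\equiv_M$-class of $z$ determine the graph, the existence of the path, and the truth of $\Psi$. By (E1), if some pair is feasible, then one is feasible in which $z$ is rational and obeys a fixed exponential bound on its bit-size. There are doubly exponentially many such pairs, and each is tested in doubly exponential time.

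For hardness, recall that two-player LTL games are \TWO-hard and that the winner has a finite-state winning strategy~\cite{Ros}. Given such a game, let agent 1 first choose between a sink and the game. Its goal is to enter the game and win it. Agent 2 has the goal $\mathsf{true}$, all weights are zero, and $\Psi$ requires the sink. A suitable equilibrium exists iff agent 2 wins the LTL game, and it can then be taken finite-state.
\end{proof}

\section{Mixing Rewards and Costs}\label{sec:mixed}

\begin{theorem}\label{thm:mixed}
For ordinary Nash equilibria of two-agent games with unrestricted lists,
\begin{enumerate}
\item NE-existence is undecidable, and
\item $\HQ$ many-one reduces to FNE-existence.
\end{enumerate}
Moreover, $\HQ$ many-one reduces to FNE-existence for monotone games.
\end{theorem}

The two reductions adapt ideas that Velner~\cite{V15,V14} used for general combinations of mean payoffs. Our addition is to fit them into a single lexicographic list, by using long idle phases to create ties.

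Both games are turn-based, with agents Max and Min. Min is indifferent. Max first chooses between a sink with zero weights and a gadget, and $\Psi$ requires the sink. So the question is whether Min has a strategy, finite-state in part~2, that makes every play of the gadget unprofitable. We put weights on moves, which is done by storing the last move in the state. Unspecified weights are zero. We write $\underline x$ and $\overline x$ for the lower and upper limit average of a weight function $x$. These are the scores of the reward $x$ and of the cost $-x$.

\begin{proof}[Proof of part 1]
Take a deterministic two-counter machine, started with zero counters. Each instruction increments a counter, or tests it and decrements it if it is non-zero. The gadget is played in rounds. To describe it we use registers $R_0,R_1,Q_1,Q_2$, which are zero at the start of each round. The arena does not store them.
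\begin{enumerate}
\item Max idles as long as he likes, and then so does Min.
\item Min repeats a \emph{work step} that adds $1$ to $R_0$. Let $u$ be the number of repetitions.
\item The instructions are followed from the initial one. At a test, Max declares the branch. At each instruction he then makes a \emph{transfer}: he repeats, as long as he likes, a work step that moves one unit from the \emph{source} to the other $R$-register and adds the counter update of the instruction to $(Q_1,Q_2)$. The source alternates between $R_0$ and $R_1$, starting with $R_0$.
\end{enumerate}
Min may interrupt with a \emph{challenge}, which names a linear form $\ell$. He may name $-Q_i$ after counter $i$ is declared zero, $Q_i-R_0-R_1$ after it is declared non-zero, and $\pm R_i$ after a transfer with source $R_i$. There is a weight function $g$, and a weight function $x_\ell$ for each of these eight forms. A work step has weight $-1$ in $g$. Its weight in $x_\ell$ is $1$ plus the change in $\ell$, which is non-negative. In a challenge on $\ell$, Min repeats a step with weight $1$ in $g$ and $-1$ in $x_\ell$. When he stops, a new round begins. During this challenge, the contribution of the round to $x_\ell+g$ equals the value of $\ell$.

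The list of Max is: a goal $\gamma_1$, a goal $\gamma_2$, the cost $-g$, the eight rewards $x_\ell$, and a goal $\gamma_3$. Goal $\gamma_1$ says that the halting instruction is never reached and that Max never stays forever in one of his loops. Goal $\gamma_2$ says that the gadget is entered and only finitely many rounds begin. Goal $\gamma_3$ says that the gadget is entered. The sink has payoff $(1,0,\dots,0)$.

\emph{Suppose that the machine does not halt.} In round $t$, Max idles for $t$ times the elapsed time. He declares the true branches and makes every transfer last $u$ steps. Then $\gamma_1$ holds, and every challenged form is non-negative. If there are finitely many rounds, he profits by $\gamma_2$. Otherwise, idling gives $\overline g\ge0$ and makes earlier rounds negligible. So the sums after $\lambda$ steps satisfy $x_\ell\ge-\max(g,0)-o(\lambda)$. Hence either $\overline g>0$, or $\overline g=0$ and all $\underline{x_\ell}\ge0$. As $\gamma_3$ holds, Max profits in both cases.

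\emph{Suppose that the machine halts after $N\ge1$ instructions.} In round $t$, Min idles for $t$ times the elapsed time, and then takes $u$ equal to the elapsed time. He challenges as soon as an available form is below $-u/(8N)$. He ends the challenge when the contribution of the round to $g$ is $0$.

An unchallenged transfer has length within $u/(4N)$ of $u$. So while the declarations are true, $Q_i$ is within $u/4$ of $u$ times counter $i$ between instructions. Hence the first false declaration is challenged. If $\gamma_1$ fails, the play is unprofitable. Otherwise every round ends with a challenge within $N$ instructions, and $\gamma_2$ fails.

Let $-v$ be the value of the challenged form $\ell$, so that $v>u/(8N)$. At the end of the challenge, the elapsed time is $O(Nu+v)=O(N^2v)$. The round has contributed $-v$ to $x_\ell$, and earlier rounds at most $2u/t$. Some form is challenged infinitely often, and for it $\underline{x_\ell}<0$. Idling gives $\underline{x_\ell}\le0$ for every $\ell$. The sum of $g$ is never positive, so $\overline g\le0$. Thus the play is unprofitable.

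So the required equilibrium exists iff the machine halts.
\end{proof}

\begin{proof}[Proof of part 2 and of the last claim]
Take a polynomial equation. Write each unknown as a difference of two rationals $\ge1$, move negative terms to the other side, add $1$ to both sides, and name all intermediate results. This gives a system in rationals $\lambda_1,\dots,\lambda_s\ge1$ with equations
\[
\lambda_i=1,\qquad\lambda_i+\lambda_j=\lambda_l,\qquad\lambda_i\lambda_j=\lambda_l .
\]
We may assume that $i,j,l$ are distinct, since multiplication by $1$ copies a variable.

A \emph{test} consists of one inequality $Y_i(\mu)+\lambda_iX_i(\mu)\le0$ for each $i$, where $X_i$ and $Y_i$ are integer linear forms, possibly zero. A rational vector $\lambda$ \emph{passes} the test if it has a non-zero solution $\mu$ in natural numbers. The tests $\lambda_i\mu_0\ge\mu_0$ and $\lambda_i\mu_0\le\mu_0$, in one unknown, express $\lambda_i\ge1$ and $\lambda_i\le1$. For $\lambda\ge\one$, the tests
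\begin{align*}
&\lambda_i\mu_0\le\mu_1,\quad\lambda_j\mu_0\le\mu_2,\quad\mu_1+\mu_2\le\lambda_l\mu_0,\\
&\lambda_i\mu_0\le\mu_1,\quad\lambda_j\mu_1\le\mu_2,\quad\mu_2\le\lambda_l\mu_0
\end{align*}
express $\lambda_i+\lambda_j\le\lambda_l$ and $\lambda_i\lambda_j\le\lambda_l$. Reversing all three inequalities expresses the reverse inequality. In each case a non-zero solution has $\mu_0>0$. So the system is solvable iff some rational $\lambda\ge0$ passes a certain finite set of tests.

The gadget has a hub, at which Max has three kinds of choice. Each leads back to the hub.
\begin{itemize}
\item \emph{Idle} for one move.
\item \emph{Call a test.} Min picks one of its unknowns $\mu_h$. For each $i$, the weights $x_i$ and $y_i$ of this move are the coefficients of $\mu_h$ in $X_i$ and $Y_i$.
\item \emph{Boost $i$.} One move has weight $1$ in $x_i$. Then Min repeats a move of weight $-1$ in $y_i$ as long as he likes.
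\end{itemize}
The weight $e$ is $0$ on idle moves and $1$ on all others. The goal $\gamma$ says that Min stays forever in a boost. The list of Max has the scores
\[
\bigl(\gamma,\ -\underline e,\ \underline{x_1},\ \overline{y_1},\ \dots,\ \underline{x_s},\ \overline{y_s}\bigr),
\]
which are all zero at the sink.

\emph{Suppose that $\lambda$ passes all tests.} For each test, Min fixes a solution $\mu$ and answers successive calls periodically, picking the $h$th unknown $\mu_h$ times per period. In boost $i$ he makes $\lceil\lambda_i\rceil$ moves. This strategy is finite-state. It makes $\gamma$ false and keeps the sums of $y_i+\lambda_ix_i$ bounded above. So $\underline{x_i}\ge0$ implies $\overline{y_i}\le0$.

A profitable play must have $\underline e=0$. Then all averages tend to $0$ along a subsequence, so $\underline{x_i}\le0\le\overline{y_i}$ for all $i$. The first non-zero score must therefore be some $\overline{y_i}>0$, preceded by $\underline{x_i}=0$. This is impossible.

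\emph{Suppose that Min has a finite-state punishing strategy.} Let $S$ be a bottom strongly connected component of its graph. Min always returns to the hub, since otherwise Max profits by $\gamma$. So for each choice of Max, $S$ has a simple cycle through the hub on which he makes only that choice. In particular $0\in P(S)$.

Fix $i$, and suppose that some non-negative combination of simple cycles of $S$ has $x_i\ge0$ and $y_i>0$. Adding boost cycles for the indices $h\ne i$ makes every $x_h$ non-negative, without changing $x_i$ or $y_i$. Normalise this combination to a point $\xi\in P(S)$. Apply Lemma~\ref{lem:paths} to $0$ and $\xi$, with the weights $(e,x,-y)$. It gives a play with $\underline e=0$, all $\underline{x_h}=0$, all $\overline{y_h}\ge0$, and $\overline{y_i}>0$. This play is profitable, a contradiction.

By Farkas' lemma there is therefore a rational $\lambda_i\ge0$ with $y_i(C)+\lambda_ix_i(C)\le0$ for every simple cycle $C$ of $S$. On the cycle belonging to a test, the numbers of times Min picks each unknown form a non-zero solution $\mu$. So $\lambda$ passes all tests.

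For the last claim, replace the list by the formula $\gamma\vee\bigvee_i(\underline{x_i}\ge0\wedge\underline{y_i}>0)$, which makes Max a maximiser. The first direction holds because $\underline{y_i}\le\overline{y_i}$. In the second, take a play whose mean payoff is $\xi$.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is~\cite{G}, with its earlier version for B\"uchi goals~\cite{G17}. Describing equilibrium outcomes as paths of secure moves goes back, for mean payoffs, to Ummels and Wojtczak~\cite{UW}. Equilibria have been studied for LTL goals alone~\cite{GHW}, for $\omega$-regular goals ordered lexicographically or by monotone circuits~\cite{BBMU}, and for $\omega$-automatic preferences~\cite{BFGR}. In~\cite{SGW,GNPW}, agents with mean-payoff objectives are checked against a temporal specification that is not part of their preferences. For turn-based games with combined objectives, \cite{BDS,LP} prove that some equilibrium exists, which is a different question from the constrained problems considered here.

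Zero-sum games with one parity condition and one weight function are solved in~\cite{CHJ,CD}, and positive combinations of lower mean payoffs without parity in~\cite{VR,VCD}. The recursion of Section~\ref{sec:arb} follows the pattern of Zielonka's algorithm~\cite{Zie} and of~\cite{CHJ}. It differs in that the quantitative requirement varies with the priority and mixes strict and non-strict inequalities. The lexicographic games of~\cite{BCHJ} take the lower limit of vectors in the lexicographic order, rather than coordinate by coordinate. Encoding a lexicographic order by powers of a large number is a standard device, used there and in~\cite{CJLS}. Polyhedral dependence on thresholds is known for conjunctions of mean payoffs~\cite{BR}.

The link between finite-memory mean-payoff objectives and energy objectives comes from~\cite{VCD,CRR}, and our refills resemble the unbounded updates of~\cite{BJK}. Najib~\cite{Naj} recently used this link to model check a strategic logic with mean-payoff guarantees under finite memory. Velner showed that arbitrary Boolean combinations of mean-payoff conditions give undecidable games~\cite{V15}, and that finite-memory synthesis for mean-payoff expressions is inter-reducible with $\HQ$~\cite{V14}. The transfers and challenges in Section~\ref{sec:mixed} are modelled on his first construction, and the bilinear tests on his second.

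\section{Conclusion}\label{sec:conc}

Neither strictness nor finite memory is needed for the \TWO{} bound of~\cite{G}. The bound also survives payoff constraints and lists of objectives of any length and order, as long as no agent ranks both rewards and costs. If one agent does, the problem is undecidable for arbitrary strategies. It is then $\HQ$-hard for finite-state strategies, and so undecidable by~\cite{OAI,BB}.

Two questions remain. We have not determined the exact complexity for long lists when the goals are given as parity conditions. Our monotone preferences also compare each mean payoff of a deviation with a threshold separately, and we do not know whether the \TWO{} bound extends to sums of several lower limit averages.

\end{document}
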